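# Screening with Persuasion in Many Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller chooses a menu and controls what a buyer learns about his values. The optimal menu is known to be finite when values are one-dimensional, and also when a unit-demand buyer chooses between two goods. We show that finiteness fails with three goods. There is a bounded prior with a smooth density for which every optimal mechanism uses infinitely many signals and sells infinitely many lotteries. Moreover, every positive probability sequence is the distribution of purchases in the unique optimal outcome for some bounded prior. A weaker form of coarseness holds in every dimension, for every bounded prior, compact set of allocations, and smooth cost function: among buyers who yield a positive profit, the optimal distribution of posterior means is singular. Hence a seller who can earn a profit never fully discloses values that have a density.

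## 1. Introduction

Sellers often decide both what is for sale and what customers know about it. A travel site chooses which hotel attributes to display, a streaming service chooses which previews to show, and a marketplace chooses which product to recommend. Precise information helps the customer find the right product. It also gives him private information, for which the seller must pay a rent.

Existing results resolve this trade-off in favor of coarse information. Bergemann and Pesendorfer (2007) show that an auctioneer gives each bidder finitely many signals. Bergemann, Heumann, and Morris (2026a) show that a monopolist who sells quality uses finitely many signals and items, whatever the bounded distribution of values. Both results concern one-dimensional values. Cai, Li, and Wu (2026) show that two signals suffice when a unit-demand buyer chooses between two goods, although exogenous information can require infinite menus with two goods. These results leave open whether control over information always makes a finite menu optimal for a seller of finitely many goods.

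We show that it does not, and that the failure begins at three goods. In one dimension, pooling two adjacent types lowers the rent of every higher type. With several goods, incentive constraints can bind along an infinite chain of types none of whom earns a rent. Pooling then has no rent to save, and it can worsen the allocation.

We call such a chain a *ladder*. Each type below the top buys a lottery between a basic good and a premium good. The probability of the premium good is as high as it can be without attracting the type one rung above. Our first main result shows that, on a suitable ladder, every optimal mechanism separates all rungs. The probabilities of the rungs are arbitrary, so the optimal signal can have infinite entropy. The result also holds when each rung is spread over a small region, which gives an example with a smooth density. As a consequence, the number of goods places no bound on optimal menu size, even among strictly positive polynomial densities.

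We then ask how much of the one-dimensional conclusion survives. Our second main result shows that, in any dimension, the posterior means of profitable buyers lie in a set of Lebesgue measure zero. Otherwise the seller could gather many buyers just below one level of markup and move them to more profitable items with a small discount. The result needs no regularity of the prior or the menu, and no convexity of costs. An example shows that the optimal signal can nevertheless retain all but one dimension.

**Related Literature.** The closest papers are Bergemann, Heumann, and Morris (2026a) and Cai, Li, and Wu (2026). The first proves finiteness in the model of Mussa and Rosen (1978). Bergemann, Heumann, and Morris (2026b) place this result in a majorization framework, and Balcan, Pagare, and Singh (2026) use it to design learning algorithms. These arguments rely on ordered types. Cai, Li, and Wu study the unit-demand model of our Section 4. They prove that simple pricing is approximately optimal for any number of goods and exactly optimal for two. They also give a two-type example with three goods in which a lottery is necessary. The top two rungs of a ladder have the structure of that example.

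With exogenous information, Daskalakis, Deckelbaum, and Tzamos (2017) and Hart and Nisan (2019) show that infinite menus can be necessary, and Lahr, Niemeyer, and Pycia (2026) show that they are generic. In our problem the infinite menu must also beat every mechanism for every garbling of the prior. As in Cai, Devanur, and Weinberg (2016), we bound revenue by weighting incentive constraints. Our weights depend on the buyer's posterior.

Our second result compares the gain from local pooling with a loss of smaller order. Bergemann, Heumann, and Morris (2026a) make such a comparison in one-dimensional screening, and Bilotta, Carnehl, and Preusser (2026) make one when pooling a thin band around a cutoff in delegated persuasion. Lower-dimensional signals also arise in Rayo and Segal (2010) and Malamud and Schrimpf (2021), where the receiver's decision problem is fixed. Here the seller designs that problem.

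## 2. Model

There is a seller (she) and a buyer (he).

**Values and payoffs.** The buyer's value $v\in\mathbb R^d$ is drawn from a compactly supported prior $H$. Allocations lie in a compact set $Q\subset\mathbb R^d$ containing $0$. The cost $c:\mathbb R^d\to\mathbb R$ is continuously differentiable, with $c(0)=0$. An *item* $x=(q,t)$ is an allocation and a price. It gives the buyer $v\cdot q-t$ and gives the seller the *markup* $\pi(x)=t-c(q)$.

The leading case is *unit demand*, where $Q=\{q\ge 0:\sum_i q_i\le 1\}$ and $c=0$. Here $q_i$ is the probability of receiving good $i$.

**Menus and information.** A *menu* is a compact set $M$ of items containing the outside option $o=(0,0)$. The seller commits to a menu and a signal about $v$. The buyer privately observes the signal, forms the posterior mean $m$, and chooses an item attaining

$$u(m)=\max_{(q,t)\in M}\,(m\cdot q-t).$$

We call $m$ his type and $u(m)$ his rent. The function $u$ is convex and nonnegative on $\mathbb R^d$.

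**Optimality.** A *mechanism* consists of a menu, a signal, and an optimal choice $x$ for each signal realization. Any randomization by the buyer is included in the signal. A mechanism is *optimal* if it maximizes $\mathbb E[\pi(x)]$. We write $R(H)$ for the maximum.

The maximum is attained. Deleting items with negative markups or prohibitive prices confines menus to a fixed compact set. Optimality of $x$ and the condition $\mathbb E[v\mid m,x]=m$ are preserved under Hausdorff limits of menus and weak limits of the laws of $(v,m,x)$.

## 3. Benchmark: One Dimension and Two Goods

We record the known finiteness results for comparison. Our proofs do not use them.

**Proposition 1.** *Suppose values are nonnegative.*

1. *(Bergemann, Heumann, and Morris, 2026a.) If $d=1$, $Q=[0,\bar q]$, and $c$ is increasing and convex on $Q$, then a mechanism with finitely many signals and items is optimal.*
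2. *(Cai, Li, and Wu, 2026.) Under unit demand with $d=2$, a mechanism with at most two signals and no lotteries is optimal.*

Cai, Li, and Wu credit concurrent work by Wang with the optimality of deterministic pricing for two goods and finitely supported priors.

## 4. Infinite Menus

Throughout this section the buyer has unit demand and $d\ge3$.

### 4.1 Motivation and Definition

Think of good 1 as basic and good 2 as premium. Type $k$ values the basic good at $a_k$ and the upgrade at a further $\delta_k$. As $k$ grows, $a_k$ rises and $\delta_k$ falls. Every type prefers good 2 to good 1. However, type 0 likes good 3 best, and a cheap offer of good 2 would lower the price he is willing to pay for good 3.

**Definition 1.** Let $s_1>s_2>\cdots$ be numbers in $(0,1)$. Set $s_0=\delta_0=1$ and $a_0=2$, and for $k\ge1$ set

$$\Delta_k=\frac{\delta_{k-1}}{1+s_k},\qquad \delta_k=s_k\Delta_k,\qquad a_k=a_{k-1}+\delta_k .$$

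The *ladder* consists of the types

$$m^0=(2,3,4,1,\dots,1),\qquad m^k=(a_k,\ a_k+\delta_k,\ 1,\dots,1)\quad(k\ge1),$$

and the items $x^k=(q^k,t^k)$ given by

$$q^0=(0,0,1,0,\dots,0),\quad t^0=4,\qquad q^k=(1-s_k,\ s_k,\ 0,\dots,0),\quad t^k=a_k+s_k\delta_k\quad(k\ge1).$$

Note that $\Delta_k=\delta_{k-1}-\delta_k$. A lottery that gives good 2 with probability $\rho$, and good 1 otherwise, is worth $\psi_k(\rho)=a_k+\delta_k\rho$ to type $m^k$. For $k\ge1$,

$$\psi_{k-1}(\rho)-\psi_k(\rho)=\Delta_k(\rho-s_k).\tag{1}$$

**Lemma 1.** *For all $i,k\ge0$, we have $m^i\cdot q^k\le t^k$, with equality if $i=k$.*

*Proof.* The case $k=0$ is immediate. For $k\ge1$, equation (1) shows that $\psi_i(s_k)$ is nondecreasing in $i$ up to $i=k$ and decreasing afterwards. Its maximum is $\psi_k(s_k)=t^k$. ∎

Thus the closure of $\{o,x^0,x^1,\dots\}$ is a menu from which type $m^k$ is willing to buy $x^k$, and he earns no rent.

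### 4.2 Characterization

Let $f_0,f_1,\dots$ be positive numbers that sum to one. Put $f_{-1}=1$ and $\gamma_k=\delta_ks_k^2/8$. We choose a ladder and radii $\varepsilon_k\ge0$ such that, for all $k\ge0$,

$$s_{k+1}\le \frac{2^{-k}\gamma_kf_k}{200},\qquad \varepsilon_k\le\frac{2^{-k}\delta_k\gamma_kf_{k-1}}{2000}.\tag{2}$$

These conditions can be met recursively for any sequence $(f_k)$.

**Definition 2.** A *ladder prior* is a mixture $H=\sum_kf_kH_k$, where (2) holds and $H_k$ has mean $m^k$ and is supported in $\{v:\|v-m^k\|_\infty\le\varepsilon_k\}$. The buyer's *rung* $K$ is the index of the component from which $v$ is drawn.

By (2), $s_{k+1}\le\delta_ks_k^2/1600$. The sequences $s_k$, $\delta_k$, and $\gamma_k$ decrease to zero, and the components have disjoint supports in $[0,5]^d$.

**Theorem 1.** *If $H$ is a ladder prior, then $R(H)=\sum_kf_kt^k$. In every optimal mechanism, the buyer purchases $x^K$ almost surely. In particular, no mechanism with finitely many signals or finitely many items is optimal.*

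With $\varepsilon_k=0$, every optimal signal fully discloses $v$. Since $(f_k)$ is arbitrary, this can happen when all types have arbitrarily small probability and the prior has infinite entropy. By Proposition 1, three is the smallest number of goods for which an infinite menu can be necessary under unit demand.

For intuition, consider pooling rungs $k$ and $k+1$ when their probabilities are comparable. Rung $k+1$ then receives the upgrade with probability about $s_k$. This adds surplus of order $\delta_{k+1}s_k\approx\delta_ks_ks_{k+1}$. However, the pooled type's willingness to pay for $q^k$ falls short of $t^k$ by an amount of order $\delta_ks_k$. To cut the price without attracting rung $k-1$, the seller must lower the upgrade probability by order $\delta_ks_k/\delta_{k-1}\approx s_k^2$. This destroys surplus of order $\delta_ks_k^2$, which is the larger effect when $s_{k+1}$ is much smaller than $s_k$.

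### 4.3 Sketch of the Proof

The proof must cover all signals and menus, including those that pool distant rungs or split a rung. We state its two main steps here and give the full arguments in the appendix.

The first step concerns a single signal realization. Fix a menu, an item $(q,t)$ on it, and a belief $\beta=(\beta_0,\beta_1,\dots)$ about the rung. Define

$$U_k=u(m^k),\qquad e_k=m^k\cdot q-t,\qquad w_k=m^k\cdot q-t^k,$$

and let $\bar e=\sum_k\beta_ke_k$ and $\bar w=\sum_k\beta_kw_k$. Thus $e_k\le U_k$ is the payoff of type $m^k$ from the item, and $w_k$ is the surplus it creates beyond that of $x^k$.

Let $z=q_1+q_2$ and $\rho=q_2/z$, with $\rho=0$ if $z=0$. The *rank* of the item is $0$ if $z<1/2$. Otherwise it is the least $j\ge1$ with $\rho>s_j/2$, or $\infty$ if there is none. For an item of rank $j$, define

$$D_k=\begin{cases}1&\text{if }k\ne j,\\ (1-\beta_0)+(1-q_3)&\text{if }k=j=0,\\ (1-\beta_j)+(1-z)+(U_{j-1}-e_{j-1})&\text{if }k=j\ge1.\end{cases}$$

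The number $D_k$ measures a departure from the intended treatment of rung $k$. Finally, let

$$\sigma=\sup_k\gamma_k\beta_kD_k,\qquad \mu=\begin{cases}\beta_js_j+4s_{j+1}&\text{if }1\le j<\infty,\\0&\text{otherwise.}\end{cases}$$

**Lemma 2.** *For every menu, item on it, and belief,*

$$\bar w+\mu\bar e+\sigma\le4\sum_{i\ge0}s_{i+1}U_i .$$

The lemma limits extra surplus by the rents $U_i$ that informed buyers would earn. The seller need not actually pay these rents, because she may keep the buyer uninformed. The second step shows that doing so is itself costly.

Fix a mechanism for a ladder prior. Evaluate the quantities above at the buyer's posterior and chosen item, and set

$$S=\mathbb E[\sigma+u(m)],\qquad G_k=\mathbb E\big[\beta_k\|q-q^k\|_1\big].$$

Since the menu is compact, $S$ is finite.

**Lemma 3.** *For every mechanism and every $k\ge0$,*

$$U_k\le\frac{6S}{\gamma_kf_k},\qquad G_k\le\frac{108\,S}{\delta_k\gamma_kf_{k-1}}.$$

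The first bound controls the right side of Lemma 2. The second controls the gain from revealing information within a rung. Condition (2) makes each at most $S/4$, and we obtain

$$\mathbb E[t]\le\sum_kf_kt^k-\frac S2.\tag{3}$$

An optimal mechanism therefore has $S=0$, which determines the allocation on every rung.

### 4.4 Smooth Priors

Infinite menus do not depend on atoms in the prior.

**Corollary 1.** *For every $d\ge3$, there is a prior with a $C^\infty$ density, supported in $[0,5]^d$, for which every optimal mechanism uses infinitely many signals and sells infinitely many items.*

That density vanishes between the rungs. Inequality (3) also has implications for nearby priors with full support.

**Corollary 2.** *For every $d\ge3$ and every $N$, there is a nonempty weakly open set of priors on $[0,5]^d$ for which no mechanism with at most $N$ items is optimal. This set contains priors with strictly positive polynomial densities.*

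## 5. Pooling Beyond One Dimension

We return to the general model, with arbitrary $d$, $Q$, and $c$. It includes additive buyers with production costs and the bilinear model of Rochet and Choné (1998) with a compact product space.

### 5.1 Optimal information is singular

Information given to buyers who yield no profit may be irrelevant. We therefore consider the remaining buyers.

**Theorem 2.** *For every optimal mechanism, there is a set $Z\subset\mathbb R^d$ of Lebesgue measure zero such that $m\in Z$ almost surely on the event $\pi(x)>0$.*

**Corollary 3.** *Suppose $H$ has a density. In every optimal mechanism, the event that $m=v$ and $\pi(x)>0$ has probability zero. In particular, if $R(H)>0$, full disclosure is not optimal.*

The corollary follows because $H(Z)=0$.

To see the main step in the proof, suppose the posterior mean has a density on a region where the markup varies with the type. For a small $\ell$, take a band of types whose markups span a range of order $\ell$. Pool into this band $n$ neighboring bands from each side, symmetrically. The pooled mass is of order $n\ell$. By symmetry, the loss per pooled buyer is $o(\ell)$.

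Now discount all items whose markups lie above the band. A discount of order $\ell^2$ moves the pooled buyers to items whose markups are higher by order $\ell$. It moves nobody to an item with a lower original markup. The change in profit is therefore at least

$$C_1n\ell^2-C_2\ell^2,$$

where the positive constants do not depend on $n$. For large $n$, this is positive. A separate argument handles regions on which the markup has zero derivative.

### 5.2 A continuum of signals

For general allocation sets, singularity cannot be strengthened to discreteness. In fact, no dimension bound below $d-1$ holds.

**Proposition 2.** *Let $d\ge2$, $Q=\{q\ge0:\|q\|_2\le1\}$, and $c=0$, and let $v$ be uniform on $Q$. In every optimal mechanism, the law of $m$ assigns zero probability to each set of Hausdorff dimension less than $d-1$.*

*Proof.* Total surplus is at most $\mathbb E\|v\|_2$. The length and direction of $v$ are independent. The seller thus earns $\mathbb E\|v\|_2$ by revealing only the direction and selling every unit vector in $Q$ at that price. Every optimal mechanism must therefore be efficient, so $q=v/\|v\|_2$ almost surely. Since $q$ is a function of the signal, $m$ is a positive multiple of $q$. Hence $m/\|m\|_2$ is uniform on the nonnegative part of the unit sphere. Radial projection is locally Lipschitz away from zero and cannot raise Hausdorff dimension. ∎

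## 6. Conclusion

Control over information guarantees a finite optimal menu in one dimension and for unit demand with two goods. With three goods it does not, because incentive constraints can bind along an infinite chain without generating rents. What holds in every dimension is that the posterior means of profitable buyers are singularly distributed.

We leave three finer questions open. For strictly positive densities on a cube, we have shown that optimal menu size is unbounded, but not that it can be infinite. We do not know whether countably many signals always suffice under unit demand. Nor do we know whether the set in Theorem 2 can always be taken to have dimension at most $d-1$.

## Appendix A. Proofs

### A.1 Proof of Lemma 2

Type $m^0$ values every good other than good 3 at no more than $3$. For $k\ge1$, we have $m^k\cdot q\le z\psi_k(\rho)+(1-z)$, where $\psi_k(\rho)=t^k+\delta_k(\rho-s_k)$ and $t^k\ge2$. Hence

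$$w_0\le-(1-q_3),\qquad w_k\le z\delta_k(\rho-s_k)-(1-z)\quad(k\ge1).\tag{4}$$

By (1),

$$e_{k-1}-e_k=z\Delta_k(\rho-s_k)+3q_3\mathbf 1\{k=1\}\quad(k\ge1).\tag{5}$$

Let $j$ be the rank of the item.

**Case 1: $j=0$.** For $k\ge1$, (4) gives $w_k\le\delta_1-1/2\le-1/4$. Thus

$$-\bar w\ge\beta_0(1-q_3)+(1-\beta_0)/4 .$$

Since $\gamma_k\le1/8$, the right side is at least $\gamma_k\beta_kD_k$ for every $k$. Hence $\bar w+\sigma\le0$, which suffices because $\mu=0$ and $U_i\ge0$.

In the remaining cases $z\ge1/2$. We have $1-q_3\ge z$, and $\rho\le s_i/2$ for $1\le i<j$. Therefore (4) gives

$$w_i\le-\delta_is_i/4\qquad(0\le i<j).\tag{6}$$

**Case 2: $j=\infty$.** Inequality (6) gives $-\bar w\ge\gamma_k\beta_k$ for every $k$. Again $\bar w+\sigma\le0$ and $\mu=0$.

**Case 3: $1\le j<\infty$.** Let $\beta_-=\sum_{i<j}\beta_i$ and $\beta_+=\sum_{k>j}\beta_k$. Define

$$g=\beta_+z\delta_j\rho/2\ \ge\ \beta_+\delta_js_j/8 .$$

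We have $\rho>s_j/2\ge4s_{j+1}$ and $\Delta_{j+1}\ge3\delta_j/4$. Summing (5) shows that, for $k>j$,

$$e_j-e_k\ge z\Delta_{j+1}(\rho-s_{j+1})\ge z\delta_j\rho/2 .$$

For $i<j$, we have $e_i\le e_j+3$ because $\|m^i-m^j\|_\infty\le3$. Thus

$$\bar e\le e_j+3\beta_--g.\tag{7}$$

Next, (4), (5), and the relations $\delta_j=s_j\Delta_j$ and $\delta_{j+1}\le s_{j+1}\delta_j$ give

$$w_j\le s_j(e_{j-1}-e_j)-(1-z),\qquad\sum_{k>j}\beta_kw_k\le\beta_+z\delta_{j+1}\rho\le2s_{j+1}g.\tag{8}$$

Combining (6), (7), and (8),

$$\bar w+\mu\bar e\le\beta_js_je_{j-1}+4s_{j+1}e_j-\sum_{i<j}\beta_i\Big(\frac{\delta_is_i}4-3\mu\Big)-\beta_j(1-z)-(\beta_js_j+2s_{j+1})g .$$

For $i<j$, condition (2) implies $3\mu\le6s_j\le\delta_is_i/8$. Since $e_j\le U_j$ and $U_{j-1}\ge0$, it follows that

$$\bar w+\mu\bar e+\sigma'\le s_jU_{j-1}+4s_{j+1}U_j,$$

where

$$\sigma'=\sum_{i<j}\frac{\beta_i\delta_is_i}8+\beta_j(1-z)+\beta_js_j(U_{j-1}-e_{j-1})+(\beta_js_j+2s_{j+1})\frac{\beta_+\delta_js_j}8 .$$

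All four terms are nonnegative. For $k<j$, the first is at least $\gamma_k\beta_k$. For $k>j$, the last is at least $\gamma_k\beta_k$. For $k=j$, the first and last sum to at least $\gamma_j\beta_j(\beta_-+\beta_+)=\gamma_j\beta_j(1-\beta_j)$. The middle two cover the rest of $\gamma_j\beta_jD_j$, because $\gamma_j\le s_j\le1$. Hence $\sigma'\ge\sigma$. ∎

### A.2 Proof of Lemma 3

By the definition of $S$, and since $D_k\ge1-\beta_k$,

$$\mathbb E[\beta_k(1-\beta_k)]\le\mathbb E[\beta_kD_k]\le S/\gamma_k.\tag{9}$$

Let $\hat m^k$ be the mean of $v$ given the signal and the event $K=k$. Set $\hat m^k=m^k$ when $\beta_k=0$. Since values lie in $[0,5]^d$,

$$\|\hat m^k-m\|_\infty\le5(1-\beta_k),\qquad\|\hat m^k-m^k\|_\infty\le\varepsilon_k,\qquad\mathbb E[\beta_k(\hat m^k-m^k)]=0.\tag{10}$$

Under unit demand, $u$ is convex and $1$-Lipschitz for $\|\cdot\|_\infty$. Since $\mathbb E[\beta_k]=f_k$, Jensen's inequality gives

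$$f_kU_k\le\mathbb E[\beta_ku(\hat m^k)]\le\mathbb E[u(m)]+5\,\mathbb E[\beta_k(1-\beta_k)]\le6S/\gamma_k .$$

This proves the first bound.

For the second bound with $k=0$, note that $\|q-q^0\|_1\le2(1-q_3)\le2D_0$. Thus $G_0\le2S/\gamma_0$.

Let $k\ge1$. We claim that

$$\Delta_k\|q-q^k\|_1\le8D_k+2(U_{k-1}+2U_k-e_k).\tag{11}$$

If the rank is not $k$, the left side is at most $2$ and the right side is at least $8$. If the rank is $k$, use

$$\|q-q^k\|_1\le2z|\rho-s_k|+2(1-z),\qquad z\Delta_k|\rho-s_k|\le|e_{k-1}|+|e_k|+3(1-z),$$

where the second inequality follows from (5). Together with $\Delta_k\le1$ and $|e_i|\le(U_i-e_i)+U_i$, these give (11).

The chosen item satisfies $m\cdot q-t\ge0$. By (9) and (10),

$$\mathbb E[\beta_ke_k]=\mathbb E[\beta_k(\hat m^k\cdot q-t)]-\mathbb E[\beta_k(\hat m^k-m^k)\cdot(q-q^k)]\ge-\frac{5S}{\gamma_k}-\varepsilon_kG_k .$$

Multiply (11) by $\beta_k$ and take expectations. Using the first bound for $k-1$ and for $k$,

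$$\Delta_kG_k\le\frac{(8+24+10)S}{\gamma_k}+\frac{12S}{\gamma_{k-1}f_{k-1}}+2\varepsilon_kG_k\le\frac{54S}{\gamma_kf_{k-1}}+2\varepsilon_kG_k .$$

Finally, $\Delta_k\ge\delta_k\ge4\varepsilon_k$, so $\Delta_k-2\varepsilon_k\ge\delta_k/2$. The second bound follows. ∎

### A.3 Proof of Theorem 1

By Lemma 1, revealing $K$ and offering the ladder's items earns $\sum_kf_kt^k$.

Now fix any mechanism, and let $\xi=\sum_k\beta_k(\hat m^k-m^k)\cdot q$. Since $m=\sum_k\beta_k\hat m^k$, we have $u(m)=\bar e+\xi$. Also $t-t^k=w_k-e_k$. Therefore

$$t-\sum_k\beta_kt^k=\bar w+\mu\bar e-(1+\mu)u(m)+(1+\mu)\xi .$$

Apply Lemma 2, use $\mu u(m)\ge0$, and take expectations:

$$\mathbb E[t]-\sum_kf_kt^k\le-S+4\sum_is_{i+1}U_i+\mathbb E[(1+\mu)\xi].\tag{12}$$

By Lemma 3 and (2),

$$4\sum_is_{i+1}U_i\le\frac{24S}{200}\sum_{i\ge0}2^{-i}\le\frac S4 .$$

For the last term of (12), let $\mu_0=0$ and $\mu_k=s_k+4s_{k+1}$ for $k\ge1$. Both $\mu$ and $\mu_k$ lie in $[0,1]$, and they differ by at most $1-\beta_k$ when the rank is $k$. Thus $|\mu-\mu_k|\le D_k$ always. By (9), (10), Lemma 3, and (2),

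$$\begin{aligned}\mathbb E[(1+\mu)\xi]&=\sum_k\mathbb E\Big[\beta_k(\hat m^k-m^k)\cdot\big((1+\mu)q-(1+\mu_k)q^k\big)\Big]\\&\le\sum_k\varepsilon_k\Big(2G_k+\frac S{\gamma_k}\Big)\le\frac{217S}{2000}\sum_{k\ge0}2^{-k}\le\frac S4 .\end{aligned}$$

This proves (3), and hence $R(H)=\sum_kf_kt^k$.

In an optimal mechanism, $S=0$. Then $u(m)=0$ almost surely, and $G_k=0$ for every $k$. Thus $q=q^K$ almost surely. The allocations $q^k$ are distinct, so the signal reveals $K$. Every buyer of $q^k$ pays the lowest price at which it is offered. Since the expected rent on rung $k$ is zero, this price is $m^k\cdot q^k=t^k$. ∎

### A.4 Proof of Corollary 1

Provisionally set $f_0=1/2$. For $k=0,1,\dots$ in turn:

1. set $\varepsilon_k$ equal to its bound in (2);
2. if $k\ge1$, set $f_k=4^{-k}\varepsilon_k^{\,k}$;
3. set $s_{k+1}$ equal to its bound in (2).

Then reset $f_0=1-\sum_{k\ge1}f_k\ge2/3$. This only relaxes (2).

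Let $\varphi$ be an even $C^\infty$ probability density supported in $[-1,1]^d$. The function

$$h(v)=\sum_kf_k\,\varepsilon_k^{-d}\,\varphi\big((v-m^k)/\varepsilon_k\big)$$

is the density of a ladder prior. For fixed $r$ and $k\ge1$, the derivatives of order $r$ of the $k$th term are $O(4^{-k}\varepsilon_k^{\,k-d-r})$. The series therefore converges uniformly together with all its derivatives. Theorem 1 applies. ∎

### A.5 Proof of Corollary 2

Let $R_N(H)$ be the supremum of revenue over mechanisms whose menus have at most $N$ items. Fix a ladder prior $H$, and let $2r$ be the least $\ell_1$-distance among $q^0,\dots,q^N$. For any menu with at most $N$ items, some $q^k$ with $k\le N$ is at distance at least $r$ from every allocation offered. Then $G_k\ge f_kr$. Lemma 3 bounds $S$ away from zero uniformly over these mechanisms, and (3) gives $R_N(H)<R(H)$.

It remains to show that $R$ and $R_N$ are weakly continuous. We use the standard discounting argument (Balcan, Blum, Hartline, and Mansour, 2005; Madarász and Prat, 2017). Suppose two priors on $[0,5]^d$ can be coupled so that $\mathbb E\|v-v'\|_\infty\le\zeta$, where $0<\zeta<1$. Take a mechanism for $v$, without loss with nonnegative prices. Through the coupling, its signal is also a signal about $v'$. The posterior means satisfy $\mathbb E\|m-m'\|_\infty\le\zeta$.

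Multiply all prices by $1-\theta$, where $\theta=\sqrt\zeta$. Suppose $m$ chose $(q,t)$ and $m'$ now chooses the item whose original price was $t'$. Adding their incentive constraints gives $\theta(t-t')\le2\|m-m'\|_\infty$. Revenue therefore falls by at most $5\theta+2\zeta/\theta=7\sqrt\zeta$, and the number of items is unchanged. By symmetry, $R$ and $R_N$ are continuous in the Wasserstein distance, which metrizes weak convergence on $[0,5]^d$.

The set $\{R_N<R\}$ is thus open and nonempty. Strictly positive polynomial densities are weakly dense, so it contains some of them. ∎

### A.6 Proof of Theorem 2

Fix an optimal mechanism, and let $F$ be the law of $m$. The markup is almost surely nonnegative, since otherwise deleting the items with negative markups would raise profit. Let $\pi_0\ge0$ be its essential infimum. Delete all items with markup below $\pi_0$, except $o$. This leaves the outcome unchanged almost surely. Call the resulting menu $M$.

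For $m\in\mathbb R^d$, let $V(m)$ be the highest markup among the buyer's optimal items, and let $x(m)=(q(m),t(m))$ be a Borel selection attaining it. Then $0\le V\le\bar V$ for some $\bar V>0$. By optimality, the realized markup equals $V(m)$ almost surely, and we may assume that the buyer chooses $x(m)$. The seller can always pool types further by garbling the signal.

Write $|\cdot|$ for Lebesgue measure. Suppose the restriction of $F$ to $\{V>0\}$ is not singular. Then there are $\kappa>0$ and a bounded Borel set $E\subset\{V>0\}$ with $|E|>0$ such that $F$ dominates $\kappa$ times Lebesgue measure on $E$.

We use Alexandrov's theorem in the following form (Villani, 2009, Theorem 14.25). *If $u$ is a finite convex function on $\mathbb R^d$, then at Lebesgue-almost every $m$ it is differentiable and there is a matrix $A(m)$ such that*

$$\sup_{q\in\partial u(m+y)}\|q-\nabla u(m)-A(m)y\|=o(\|y\|)\quad\text{as }y\to0.\tag{13}$$

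After removing a null set, assume this holds throughout $E$. Any item that is optimal at a type $m'$ has $q\in\partial u(m')$ and markup $m'\cdot q-u(m')-c(q)$. Hence every $m\in E$ has a unique optimal item, and (13) implies that $V$ is differentiable at $m$.

**Case 1.** *$\nabla V\ne0$ on a subset of $E$ of positive measure.*

After shrinking $E$, there are a signed coordinate vector $\nu$ and constants $\alpha,C>0$ such that $\nabla V\cdot\nu>\alpha$ and $\nu\cdot A\nu<C$ on $E$. Set $b=\alpha|E|/(8\bar V)$, and fix an integer $n\ge1$ with

$$(2n+1)\kappa b\alpha>4C.\tag{14}$$

For $\ell>0$, let $E_\ell$ be the set of $m\in E$ such that:

- (a) $m+j\ell\nu\in E$ for all integers $j$ with $-n\le j\le n$;
- (b) $V(m+j\ell\nu)\ge V(m)+\alpha\ell$ for $1\le j\le2n$;
- (c) $\frac1{2n+1}\sum_{j=-n}^nV(m+j\ell\nu)\ge V(m)-\alpha\ell/4$;
- (d) type $m$ loses less than $C\ell^2$ by choosing $x(m+\ell\nu)$.

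Every $m\in E$ satisfies (b) and (c) for all small $\ell$, by differentiability. The same is true of (d). Indeed, the incentive constraint of $m+\ell\nu$ and (13) bound the loss by

$$\ell\nu\cdot\big(q(m+\ell\nu)-q(m)\big)=\ell^2\,\nu\cdot A(m)\nu+o(\ell^2).$$

The measure of the set on which (a) fails tends to zero, by continuity of translation in $L^1$. Thus $|E_\ell|\ge|E|/2$ for small $\ell$.

For small $\ell$, the range $[0,\bar V]$ is covered by at most $4\bar V/(\alpha\ell)$ intervals of the form $[p,p+\alpha\ell/2)$ with $p\ge0$. For one of them, the set

$$B=\{m\in E_\ell:\ p\le V(m)<p+\alpha\ell/2\}$$

has $|B|\ge b\ell$. The translates $B+j\ell\nu$, for $-n\le j\le n$, lie in $E$ by (a). They are disjoint by (b).

Take $\kappa$ times Lebesgue measure from each translate. For each $m\in B$, pool the $2n+1$ types $m+j\ell\nu$ into one signal, whose mean is $m$. The pooled mass is $\Gamma=(2n+1)\kappa|B|$. By (c), profit falls by at most $\Gamma\alpha\ell/4$.

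Next, for every item with markup at least $p+\alpha\ell$, add a copy whose price is lower by $C\ell^2$. Every type $m$ then has an optimal item with markup at least $V(m)-C\ell^2$. If $x(m)$ has a discounted copy, that copy is optimal. Otherwise $V(m)<p+\alpha\ell$, and either $x(m)$ or a discounted item is optimal.

For $m\in B$, the item $x(m+\ell\nu)$ has a discounted copy by (b). By (d), type $m$ strictly prefers that copy to every undiscounted item. He therefore yields at least

$$p+\alpha\ell-C\ell^2\ge V(m)+\alpha\ell/2-C\ell^2 .$$

The two changes together raise profit by at least

$$\Gamma\alpha\ell/4-C\ell^2\ge\ell^2\big((2n+1)\kappa b\alpha/4-C\big).$$

This is positive by (14), contradicting optimality.

**Case 2.** *$\nabla V=0$ almost everywhere on $E$.* We may assume that it vanishes throughout $E$.

*Step 1: $V=\pi_0$ almost everywhere on $E$.* Since $V\ge\pi_0$ holds $F$-almost surely, it holds almost everywhere on $E$. Suppose $V\ge\pi_0+2\eta$ on a set $E'\subset E$ of positive measure, for some $\eta>0$. The set $Y=\{V<\pi_0+\eta\}$ has $F(Y)>0$. Let $y$ be the mean of $F$ conditional on $Y$.

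Because $\nabla V=0$ on $E'$, there are $\theta\in(0,F(Y)/2)$ and a set $E''\subset E'$ of positive measure on which

$$V\big((1-\theta)m+\theta y\big)\ge V(m)-\theta\eta/2 .$$

Pool each type in $E''$ with an independently drawn share of $Y$, in proportions $1-\theta$ and $\theta$. This uses mass $\theta F(E'')/(1-\theta)\le F(Y)$ from $Y$. Per unit of pooled mass, profit changes by

$$V\big((1-\theta)m+\theta y\big)-(1-\theta)V(m)-\theta\,\mathbb E[V\mid Y]\ge\theta\eta/2>0,$$

a contradiction.

We may now assume that $V=\pi_0$ throughout $E$. In particular, $\pi_0>0$. The unique optimal item of a type in $E$ is not $o$, so $u>0$ on $E$. Let $\omega=\int_Eu\,dF>0$.

*Step 2: Pooling the buyers of nearby items.* Divide the space of items into a grid of open cubes of side $r$. Position the grid so that $x(m)$ lies on a boundary with $F$-probability zero. For a cube $O$, let

$$T_O=\{m:V(m)=\pi_0,\ x(m)\in O\},\qquad E_O=E\cap T_O .$$

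We have $\sum_OF(T_O)\le1$ and $\sum_O\int_{E_O}u\,dF=\omega$. Hence some cube satisfies

$$\int_{E_O}u\,dF\ge\omega F(T_O)>0.\tag{15}$$

Choose $r$ small enough that two items of $M$ in one cube have markups differing by less than $\pi_0$, and payoffs differing by at most $\omega/8$ for every type in the support of $F$. Then $o\notin O$.

For $\theta>0$, let $Y_\theta=\{m:x(m)\in O,\ \pi_0<V(m)<\pi_0+\theta\}$. Note that $F(Y_\theta)\to0$ as $\theta\to0$. Pool into one signal all of $T_O\setminus E_O$, all of $Y_\theta$, and a random half of $E_O$. For small $\theta$, this pool has mass at most $2F(T_O)$. By (15), the average rent of its members is at least $\omega/4$. The pooled type therefore obtains at least $\omega/8$ from any fixed item in $M\cap O$.

*Step 3: Raising prices.* Take $\theta<\omega/8$ and offer the compact menu

$$M'=(M\setminus O)\ \cup\ \big\{\big(q,\max\{t,\ c(q)+\pi_0+\theta\}\big):(q,t)\in M,\ \pi(q,t)\ge\pi_0\big\}.$$

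No allocation becomes cheaper, and every old item is available at a price at most $\theta$ higher. Every item of $M'$ other than $o$ has markup at least $\pi_0$. There are three groups of buyers.

- The pooled type still obtains a positive payoff, so he yields at least $\pi_0$. The loss on the pool is at most $\theta F(Y_\theta)$.
- Outside $T_O\cup Y_\theta$, $F$-almost every type finds his old item at its old price, and it remains optimal.
- An unpooled type $m\in E_O$ prefers $x(m)$ by a positive margin to every item in the compact set $M\setminus O$. Once $\theta$ is below this margin, he chooses from the second part of $M'$ and yields at least $\pi_0+\theta$.

As $\theta\to0$, profit therefore rises by at least

$$\theta\big(F(E_O)/2-o(1)\big)-\theta F(Y_\theta).$$

By (15), $F(E_O)>0$, so this is positive for small $\theta$. This contradicts optimality. ∎
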